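\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\D}{\varDelta_\delta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Linear Independence of Big Jumps and Uniform Local Asymptotics for L\'evy Processes in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper establishes a multidimensional form of the big-jump principle. We consider L\'evy processes and random walks in $\R^d$ whose jump measure $\nu$ has log-convex radial densities and an arbitrary dependence on the direction. Conditionally on the endpoint lying in a Borel set, the big jumps are linearly independent, and hence at most $d$ in number, up to an error probability that is bounded uniformly over all sets. For a centered L\'evy process $X$ with heavy tails, under a condition of second-moment type, we deduce that
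\[
\lim_{t\to\infty}\sup_{x\in\Gamma}\bigg|\frac{\bP\big(X_t\in x+(0,\delta]^d\big)}{\delta^d\sum_{k=0}^{d}\frac{t^k}{k!}\,\nu_h^{*k}*p_t(x)}-1\bigg|=0 .
\]
Here $\nu_h$ is the measure of the big jumps and $p_t$ is a Cram\'er saddle-point density for the small ones. The set $\Gamma$ is any closed cone inside the cone generated by the jump directions, and it may be the whole space. This gives exact local asymptotics in situations where a few-big-jumps principle was known only on the logarithmic scale.

\bigskip
\noindent{\it MSC 2020 subject classifications:} 60G51, 60F10, 60G50.

\smallskip
\noindent{\it Keywords and phrases:} Large deviation, L\'evy process, local probability, few big jumps, log-convexity.
\end{abstract}

\section{Introduction}

A random walk $S$ on the line with subexponential steps reaches a remote level by one big jump. The local form of this principle is the relation $\bP(S_n\in(x,x+\delta])\sim n\bP(S_1\in(x,x+\delta])$. Its theory for fixed $n$ is due to Asmussen et al.\ \cite{AFK}, and Denisov et al.\ \cite{DDS} identified large regions of $(n,x)$ in which it holds. Wu and Xu \cite{WX} recently treated centered L\'evy processes in the linear region. Under moment, subexponentiality and insensitivity assumptions on the L\'evy measure $\nu$, they proved that, as $t\to\infty$,
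\begin{equation}\label{eq:WX}
\bP\big(X_s\in(x,x+\delta]\big)\sim s\cdot\nu\big((x,x+\delta]\big)\quad\text{uniformly in }0<s\le t\text{ and }x\ge\theta t .
\end{equation}

Such relations fail closer to the mean, and also in the linear region if the tail is too light. One jump is then still enough, but it has to be combined with a Cram\'er-type deviation of the other steps. Formulas of this kind, valid on the whole axis, were found by Nagaev \cite{Nag} and Rozovskii \cite{Roz}. Local versions are given in \cite{BM} for semi-exponential steps and in \cite{BBY} for steps with regularly varying tails and some generalizations of them.

The multidimensional problem, which is raised in \cite{DDS}, is much less understood. Exact asymptotics are mainly available when one jump suffices. We refer to \cite{HLMS,NZ} for regularly varying walks, to \cite{KS} for heat kernels at a fixed time, and to \cite{Ber} for local upper bounds. In general one jump does not suffice, because a detour through favorable directions can be cheaper than a direct jump. Das and Fasen-Hartmann \cite{DF} studied this effect for rectangular sets under regular variation on subcones. For stretched-exponential vectors, Gantert et al.\ \cite{GPT} proved a \textsl{few-big-jumps principle} on the logarithmic scale: the rate function is an infimum over decompositions into at most $d$ vectors.

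The aim of this paper is to prove the few-big-jumps principle in exact form. We need no homogeneity or regular variation of the tails, and no regularity in the direction. The principle takes the form of a non-asymptotic inequality valid for all Borel sets. From it we derive local asymptotics that are uniform from the center of the distribution to its farthest tail.

\subsection{Main results}

Let $X$ be a L\'evy process in $\R^d$ with Gaussian covariance matrix $\Sigma$, possibly zero, and L\'evy measure $\nu$. For $h>0$, let $\nu_h$ be the restriction of $\nu$ to $\{|y|>h\}$. Jumps of norm larger than $h$ are called \textsl{big}. Denote by $N^h_t$ their number and by $Z_t^h$ their sum up to time $t$, and put $W^h_t=X_t-Z^h_t$. We fix $\delta>0$ and write $\D=(0,\delta]^d$.

\begin{condition}\label{Cond}
There exist $r_0\ge0$, $c_0\ge1$, a finite non-zero measure $\sigma$ on the unit sphere and a measurable real function $(u,r)\mapsto g_u(r)$ such that the following hold.
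\begin{enumerate}
\item[(1)] {\rm(Radial log-convexity)} For each $u$, the function $g_u$ is concave and non-decreasing on $(r_0,\infty)$.
\item[(2)] {\rm(Comparability)} On $\{|y|>r_0\}$ we have $\nu_0\le\nu\le c_0\nu_0$, where
\[
\nu_0(A)=\int\sigma(du)\int_{r_0}^\infty\mathbf 1_A(ru)\,e^{-g_u(r)}\,dr .
\]
\end{enumerate}
\end{condition}

The measure $\sigma$ may be singular or atomic, and the type of the tail may change from one direction to another. Our bounds depend on a single function. For $h>2r_0$, with $g_u'$ the right derivative, set
\begin{equation}\label{eq:m}
m_u(h)=\sup_{R\ge h}\int_{h/2}^R e^{rg_u'(R)-g_u(r)}\,dr
\quad\text{and}\quad m(h)=\int m_u(h)\,\sigma(du).
\end{equation}
These functions are non-increasing in $h$, and $\nu_h(\R^d)\le c_0m(h)$.

The integral in \eqref{eq:m} is the density version of the one in Pitman's criterion \cite{Pit}. Write $f=e^{-g_u}$. The integrand is non-increasing in $r$, and $g_u(R)-g_u(R-r)\ge rg_u'(R)$. Hence, for $h>4r_0$,
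\[
m_u(h)\le\sup_{R\ge h}\frac1{f(R)}\int_{h/4}^{R-h/4}f(r)f(R-r)\,dr .
\]
Thus $m_u(h)\to0$ as $h\to\infty$ whenever the radial density $f$ is subexponential. Concavity also gives the convenient bound $m_u(h)\le\int_{h/2}^\infty e^{rg_u'(r)-g_u(r)}dr$.

\begin{example}\label{Ex}
(1) Stable and exponentially tempered stable processes with any spectral measure have $g_u(r)=(1+\alpha)\log r+\gamma(u)r$ with $\gamma\ge0$. Here $r_0=0$ and $m(h)\le Ch^{-\alpha}$.

(2) Let $g_u(r)$ be one of $a(u)(\log r)^2$, $a(u)r^{\beta(u)}$ and $a(u)r/\log r$, where the choice may depend on $u$. If $\inf a>0$ and $\beta$ stays in a compact subset of $(0,1)$, then $m$ decays faster than every power.

(3) Suppose that the radial densities $e^{-G_u}$ are non-increasing beyond $r_0>0$ and that $G_u(2r)-G_u(r)\le C$. The concave function $G_u(r_0)+\int_{(r_0,\infty)}(1\wedge\frac rs)\,dG_u(s)$ differs from $G_u(r)$ by at most $2C$. So Condition~\ref{Cond} holds, with $m(h)\le C'\nu_{h/2}(\R^d)$.
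\end{example}

Let $\mathcal D^h_t$ be the event that the big jumps up to time $t$, listed with multiplicity, are linearly dependent. It contains $\{N^h_t>d\}$. We use the same notation for the steps of a random walk.

\begin{theorem}\label{Thm1}
There is a constant $C$, depending only on $d$ and $c_0$, such that the following hold for every Borel set $A\subset\R^d$.
\begin{enumerate}
\item[(1)] Let $X$ satisfy Condition~\ref{Cond}. If $h>2r_0$ and $t\,m(h)\le1$, then
\[
\bP\big(\mathcal D^h_t,\ X_t\in A\big)\le C\,t\,m(h)\sup_{|y|\le dr_0}\bP(X_t+y\in A).
\]
If $r_0=0$, then for all $t,h>0$,
\begin{equation}\label{eq:main}
\bP\big(\mathcal D^h_t,\ X_t\in A\big)\le3c_0^{d+1}\,t\,m(h)\,\bP(X_t\in A).
\end{equation}
\item[(2)] Let $S$ be a random walk whose step distribution $\nu$ satisfies Condition~\ref{Cond}. For $h\ge2r_0+2$ put $m^*(h)=\operatorname{ess\,sup}_u m_u(h)e^{g_u(r_0+1)}$. Then for all $n\ge1$,
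\[
\bP\big(\mathcal D^h_n,\ S_n\in A\big)\le C\,n\,m^*(h)\,\bP(S_n\in A).
\]
\end{enumerate}
\end{theorem}

No centering or moment assumption is involved. When $c_0=1$, the constant in \eqref{eq:main} does not depend on the dimension. For $d=1$ the theorem says that there is at most one big jump.

The number $d$ cannot be lowered. If the coordinates of $X$ are independent and heavy-tailed, and all of them are conditioned to be very large, then each needs its own big jump. The choice $A=\R^d$ shows that $t\,\nu_h(\R^d)\to0$ is necessary for $\mathcal D^h_t$ to be negligible. Hence the threshold $t\,m(h)\to0$ is optimal for stable processes.

We turn to local asymptotics. Let $\kappa_h(\lambda)=\log\bE\big[e^{\ip\lambda{W^h_1}}\big]$. When $t\nabla\kappa_h(\lambda)=y$ has a solution $\lambda$, define the saddle-point density
\begin{equation}\label{eq:p}
p^h_t(y)=\frac{\exp\{t\kappa_h(\lambda)-\ip\lambda y\}}{(2\pi t)^{d/2}\sqrt{\det\nabla^2\kappa_h(\lambda)}} .
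\end{equation}
Let $\mathcal C$ be the interior of the convex cone generated by the support of $\sigma$. We call a closed cone $\Gamma\neq\{0\}$ \textsl{admissible} if $\Gamma\setminus\{0\}\subset\mathcal C$. In particular, $\R^d$ is admissible unless $\sigma$ is carried by a closed half-space.

\begin{theorem}\label{Thm2}
Assume Condition~\ref{Cond}, $\bE[X_1]=0$, $m(h)=o(h^{-2})$ as $h\to\infty$, and $g_u(r)=o(r)$ as $r\to\infty$ for $\sigma$-almost every $u$. Choose any $h=h(t)=o(\sqrt t)$ with $t\,m(h)\to0$. Then for every admissible cone $\Gamma$, every $K\ge0$ and every sufficiently small $\eta>0$,
\[
\lim_{t\to\infty}\sup_{x\in\Gamma}\sup_{|y|\le K}\bigg|\frac{\bP(X_t\in x-y+\D)}{\delta^d\,F^\eta_t(x)}-1\bigg|=0,
\]
where
\[
F^\eta_t(x)=\sum_{k=0}^d\frac{t^k}{k!}\int_{|x-z|\le\eta t}p^h_t(x-z)\,\nu_h^{*k}(dz).
\]
\end{theorem}

A function $h(t)$ with these properties exists because $m(h)=o(h^{-2})$. The term $k=0$ describes the Gaussian and Cram\'er zones, and the other terms describe the zones with $k$ big jumps. All transitions between zones are included, and no insensitivity is assumed. For $d=1$ we obtain a two-term formula on the whole half-line $x\ge0$. It applies to tails such as $e^{-r/\log r}$, which lie outside the classes of \cite{BM,BBY}.

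Under an insensitivity assumption, the saddle-point density disappears in the linear region. The result is the $d$-dimensional counterpart of \eqref{eq:WX}.

\begin{theorem}\label{Thm3}
Let $\alpha\in(1,2]$. Assume Condition~\ref{Cond}, $\bE[X_1]=0$, $\bE[|X_1|^\alpha]<\infty$ and $m(h)=o(h^{-\alpha})$. Suppose that, outside a ball, $\nu$ has a positive Lebesgue density $f$ with
\begin{equation}\label{eq:ins}
\lim_{|x|\to\infty}\sup_{|y|\le|x|^{1/\alpha}}\Big|\frac{f(x-y)}{f(x)}-1\Big|=0 .
\end{equation}
Put $h=|x|^{1/\alpha}$ and $f_h(z)=f(z)\mathbf 1_{\{|z|>h\}}$. Then for all $\theta>0$ and $K\ge0$,
\[
\lim_{t\to\infty}\sup_{|x|\ge\theta t}\sup_{|y|\le Kh}\sup_{0<s\le t}\bigg|\frac{\bP(X_s\in x-y+\D)}{\delta^d\sum_{k=1}^d\frac{s^k}{k!}f_h^{*k}(x)}-1\bigg|=0 .
\]
\end{theorem}

For stretched-exponential jumps the denominator can be evaluated. This identifies the prefactor that logarithmic asymptotics leave open.

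\begin{corollary}\label{Cor}
Let $X$ be centered, and let $\nu$ have density $e^{-g}$ outside a ball, where $g$ is positive and $C^2$ on $\R^d\setminus\{0\}$ and homogeneous of degree $\beta\in(0,1/2)$. Fix a unit vector $v$. Suppose that, among families of at most $d$ non-zero vectors with sum $v$, the minimum $J$ of $\sum_ig(z_i)$ is attained only by $z_1,\dots,z_k$, up to order. Suppose also that the Hessian $H$ of
\[
(y_2,\dots,y_k)\mapsto g(v-y_2-\dots-y_k)+g(y_2)+\dots+g(y_k)
\]
at $(z_2,\dots,z_k)$ is positive definite, with $\det H=1$ if $k=1$. Then for every $\theta>0$, as $R\to\infty$, uniformly in $1\le s\le R/\theta$,
\[
\bP(X_s\in Rv+\D)\sim\frac{\delta^d\,s^k\,(2\pi R^{2-\beta})^{d(k-1)/2}}{\sqrt{\det H}}\,e^{-JR^\beta}.
\]
\end{corollary}

Condition~\ref{Cond} requires the big jumps to be absolutely continuous along rays, so lattice distributions are not covered. For $d=1$, Theorem~\ref{Thm3} does not contain the result of \cite{WX}, which allows singular L\'evy measures and a far more general negative tail.

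The proofs combine several classical ideas. Linearly dependent jumps can be lengthened and shortened without changing their sum, and a concave cost is smallest when one of them vanishes. This is Carath\'eodory's argument, and a reduction to $d$ vectors on the level of rate functions appears in \cite{GPT}. We turn the argument into an inequality between measures, using an estimate which for two jumps on the line is essentially Pitman's. The inequality is applied to a thinning of $\nu$ along tangent lines of $g_u$, which makes it possible to delete a jump without moving the endpoint. The decomposition by the number of big jumps follows \cite{Roz,DDS}, and the small jumps are treated by Cram\'er's change of measure and Stone's method \cite{Sto}.

\smallskip
{\it\textbf{Organization of this paper.}} Section~\ref{Sec2} contains the convolution inequalities. In Section~\ref{Sec3} we prove the main results with the help of two lemmas on the small jumps, which are proved in the last two subsections.

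\medskip
\noindent\textbf{Notation.} We write $B(x,r)$ for a closed Euclidean ball and set $\mu^{*0}=\delta_0$. Inequalities between measures are meant setwise. The positive constants $c,C$ may change from line to line.

\section{Some auxiliary results}\label{Sec2}

Condition~\ref{Cond} is in force from now on. The first proposition is the core of the paper.

\begin{proposition}\label{P1}
Let $u_1,\dots,u_k$ be linearly dependent unit vectors and $\rho\ge0$. Let $G_1,\dots,G_k$ be continuous, concave and non-decreasing on $[\rho,\infty)$, and put
\[
M_i=\sup_{R>\rho}\int_\rho^Re^{(r-\rho)G_i'(R)-G_i(r)}\,dr .
\]
Then for every Borel function $\varphi\ge0$,
\[
\int_{(\rho,\infty)^k}\varphi\Big(\sum_jr_ju_j\Big)\prod_je^{-G_j(r_j)}dr_j
\le\sum_{i=1}^kM_i\int_{(\rho,\infty)^{k-1}}\varphi\Big(\rho u_i+\sum_{j\ne i}r_ju_j\Big)\prod_{j\ne i}e^{-G_j(r_j)}dr_j .
\]
\end{proposition}

\begin{proof}
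Choose $a\in\R^k\setminus\{0\}$ with $\sum_ja_ju_j=0$. Put $G(r)=\sum_jG_j(r_j)$ on $O=[\rho,\infty)^k$. Along a line parallel to $a$, the vector $\sum_jr_ju_j$ is constant and $G$ is concave.

The line through an interior point $r$ of $O$ meets $O$ in a segment or a half-line. On a segment, $G$ is non-decreasing from each endpoint up to a maximum point. On a half-line no coordinate decreases, so $G$ is non-decreasing from the endpoint. In both cases there is an endpoint $r'$ such that $G$ is non-decreasing from $r'$ to $r$. For some $i$ we have $r_i'=\rho<r_i$. Then $a_i\neq0$ and $r=r'+s\,a/a_i$ with $s=r_i-\rho$.

Let $O_i$ be the set of interior points $r$ that admit such an endpoint with the index $i$. It is relatively closed, and the sets $O_i$ cover the interior of $O$. On $O_i$ we use the coordinates $((r'_j)_{j\ne i},s)$. This change of variables is a shear, so its Jacobian is $1$. For fixed $r'$, the variable $s$ runs over an interval with endpoints $0$ and $s^*\le\infty$, on which $G(r'+sa/a_i)$ is non-decreasing. Write this function as
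\[
G_i(\rho+s)+L(s),\qquad L(s)=\sum_{j\ne i}G_j(r_j'+sa_j/a_i).
\]
For $0<s\le q<s^*$, concavity of $L$ and monotonicity of the sum give
\[
L(s)-L(0)\ge sL'(q)\ge-sG_i'(\rho+q),
\]
where derivatives are taken from the right. Therefore
\[
\int_0^qe^{-G_i(\rho+s)-L(s)}ds\le e^{-L(0)}\int_0^qe^{sG_i'(\rho+q)-G_i(\rho+s)}ds\le M_i\,e^{-L(0)} .
\]
Let $q\uparrow s^*$, multiply by $\varphi(\sum_jr_j'u_j)$, integrate over $(r_j')_{j\ne i}$ and sum over $i$.
\end{proof}

We next construct the thinning. Fix $h>2r_0$ with $m(h)<\infty$, and replace $g_u$ on $[0,h]$ by its tangent at $h$:
\[
\tilde g_u(r)=g_u(h)+(r-h)g_u'(h)\quad\text{for }0\le r\le h,\qquad\tilde g_u(r)=g_u(r)\quad\text{for }r>h .
\]
This function is concave and non-decreasing on $[0,\infty)$, and $\tilde g_u\ge g_u$ on $(r_0,\infty)$. We claim that
\begin{equation}\label{eq:tan}
h\,e^{-\tilde g_u(0)}\le2m_u(h)\quad\text{and}\quad\sup_{R>0}\int_0^Re^{r\tilde g_u'(R)-\tilde g_u(r)}dr\le3m_u(h).
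\end{equation}
For the first bound, take $R=h$ in \eqref{eq:m} and use $rg_u'(h)-g_u(r)\ge-\tilde g_u(0)$. In the second bound, the range $r\le h$ contributes at most $he^{-\tilde g_u(0)}$, and the range $r>h$ at most $m_u(h)$.

Let $\vartheta\in[1,c_0]$ be the density of $\nu$ with respect to $\nu_0$ on $\{|y|>r_0\}$, and put $\vartheta=1$ elsewhere. Define
\[
\tilde\nu(A)=\int\sigma(du)\int_0^\infty\mathbf 1_A(ru)\,\vartheta(ru)\,e^{-\tilde g_u(r)}dr .
\]
Write $\tilde\nu=\mu+\mu_0$, where $\mu$ and $\mu_0$ are the restrictions to $\{|y|>r_0\}$ and $\{|y|\le r_0\}$. Then
\begin{equation}\label{eq:thin}
\tilde\nu(\R^d)\le3c_0m(h),\qquad\mu\le\nu,\qquad\mu=\nu\ \text{ on }\{|y|>h\}.
\end{equation}
Consequently $X=X'+X''$, where $X'$ is a compound Poisson process with L\'evy measure $\mu$ and $X''$ is an independent L\'evy process without big jumps. Let $N'_t$ be the number of jumps of $X'$ up to time $t$, so that $N^h_t\le N'_t$. Denote by $D_k$ the set of linearly dependent $k$-tuples of vectors.

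\begin{proposition}\label{P2}
For $k\ge2$, the image of $\mathbf 1_{D_k}\mu^{\otimes k}$ under summation is at most
\begin{equation}\label{eq:dep}
3c_0^{d+1}\,k\,m(h)\sum_{j=0}^{d\wedge(k-1)}\binom{k-1}{j}\mu_0^{*j}*\mu^{*(k-1-j)} .
\end{equation}
Moreover, with $C_1=3(d+1)c_0^{d+1}$,
\begin{equation}\label{eq:car}
\tilde\nu^{*k}\le\big(C_1m(h)\big)^{k-d}\,\tilde\nu^{*d},\qquad k\ge d .
\end{equation}
\end{proposition}

\begin{proof}
Fix linearly dependent directions $u_1,\dots,u_k$, and select a dependent subfamily with at most $d+1$ members. Freeze the radii outside the subfamily. For the radii inside it, bound $\vartheta$ by $c_0$ and extend the range of integration to $(0,\infty)$. Now apply Proposition~\ref{P1} with $\rho=0$ and $G_j=\tilde g_{u_j}$. By \eqref{eq:tan}, $M_i\le3m_{u_i}(h)$.

In the $i$-th resulting term the $i$-th vector has been deleted. The other $k-1$ radii have densities bounded by those of $\tilde\nu$, and at most $d$ of them lie in $(0,r_0]$. After extending the sum to all $i\le k$, we have a bound that does not depend on the subfamily. Integration over the directions gives \eqref{eq:dep}.

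Any $d+1$ vectors are dependent. The same argument applied to $\tilde\nu^{\otimes(d+1)}$ thus gives \eqref{eq:car} for $k=d+1$, and the general case follows by induction.
\end{proof}

\begin{proposition}\label{P3}
There is $C=C(d,c_0)$ such that for all $t>0$, $h>2r_0$ and Borel sets $A$, with $\varepsilon=t\,m(h)<\infty$,
\[
\bE\big[2^{N_t^h};\,N^h_t>d,\ X_t\in A\big]\le C\varepsilon e^{C\varepsilon}\sup_{|y|\le dr_0}\bP\big(N^h_t\le d,\ X_t+y\in A\big).
\]
\end{proposition}

\begin{proof}
Call the supremum $Q$. For all $k$ and all Borel sets $A'$,
\begin{equation}\label{eq:poi}
\bP(N'_t=k,\ X_t\in A')=e^{-t\mu(\R^d)}\frac{t^k}{k!}\int\bP(X''_t+z\in A')\,\mu^{*k}(dz).
\end{equation}
For $k>d$, \eqref{eq:car} gives
\[
\mu^{*k}\le(C_1m(h))^{k-d}\sum_{j=0}^d\binom dj\mu_0^{*(d-j)}*\mu^{*j}.
\]
The measure $(t\mu_0)^{*(d-j)}$ is carried by $B(0,dr_0)$ and has mass at most $(3c_0\varepsilon)^{d-j}$. Also, $N'_t=j\le d$ implies $N^h_t\le d$. Using \eqref{eq:poi} with $k$ and then with $j$, we obtain
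\[
\bP(N'_t=k,\ X_t\in A)\le C(1+\varepsilon)^d\,\frac{(C_1\varepsilon)^{k-d}}{k!}\,Q .
\]
Multiply by $2^k$, sum over $k>d$ and use $N^h_t\le N'_t$.
\end{proof}

The last proposition shows that the sum of a few jumps can be moved at subexponential cost.

\begin{proposition}\label{P4}
Assume that $g_u(r)=o(r)$ for $\sigma$-almost every $u$, and let $\Gamma$ be admissible. There is an integer $n$ with the following property. For all $\ell>r_0$ and $\zeta>0$ there are $C,R_0$ such that, for $x\in\Gamma$ with $|x|\ge R_0$, $r\ge R_0$ and $0\le k\le d$,
\[
\nu_\ell^{*k}\big(B(x,r)\big)\le Ce^{\zeta r}\sum_{j=0}^{d+n}\nu_\ell^{*j}\big(B(x,n)\big).
\]
\end{proposition}

\begin{proof}
By compactness, there are $a\in(0,1)$ and an admissible cone $\Gamma'$ containing $B(x,a|x|)$ for all $x\in\Gamma$. We first show that, for every $\zeta'>0$,
\begin{equation}\label{eq:reach}
\nu_\ell^{*n}\big(B(w,n)\big)\ge c\,e^{-\zeta'|w|}\quad\text{for all }w\in\Gamma'\text{ with }|w|\text{ large}.
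\end{equation}
Again by compactness, there are $u_1,\dots,u_n$ in the support of $\sigma$ and $b,M>0$ such that the convex hull of $0,Mu_1,\dots,Mu_n$ contains $B(v,2b)$ for every unit vector $v\in\Gamma'$. Let $u_i'$ be unit vectors with $|u_i'-u_i|\le b/M$. Comparing support functions, we see that the convex hull of $0,Mu_1',\dots,Mu_n'$ contains $B(v,b)$, and in particular $v-\frac bn\sum_iu_i'$. Hence every $w\in\Gamma'$ can be written as
\[
w=\sum_ir_iu_i'\quad\text{with}\quad b|w|/n\le r_i\le(M+b)|w|.
\]
Increasing each $r_i$ by at most $1$ keeps the sum in $B(w,n)$. For any $\zeta''>0$, each of the $n$ caps $\{|u-u_i|\le b/M\}$ has a subset of positive $\sigma$-measure on which $g_u(r)\le\zeta''r+C$ for all $r\ge\ell$. Integrating over these subsets proves \eqref{eq:reach}.

Put $L=4/a$ and $\zeta'=\zeta/(2L)$. If $|x|\le2Lr$, the proposition follows from \eqref{eq:reach} with $w=x$, since $\nu_\ell$ is finite.

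Suppose now that $|x|>2Lr$, so that we may assume $k\ge1$, and put $\tau=Lr/|x|<1/2$. Replace the radius $s$ of each of the $k$ jumps by $\ell+(1-\tau)(s-\ell)$, keeping its direction $v_i$. Since $g_u$ is non-decreasing, the image of $\nu_\ell$ under this map is at most $2c_0\nu_\ell$. If the old sum $z$ lies in $B(x,r)$, the new sum $z'$ satisfies
\[
x-z'=\tau x+(1-\tau)(x-z)-\tau\ell\sum_{i\le k}v_i .
\]
For $r\ge d\ell$, this vector is within $2r=a|\tau x|/2$ of $\tau x$. So it belongs to $\Gamma'$ and its norm lies in $[r,2Lr]$. By \eqref{eq:reach},
\[
\nu_\ell^{*(k+n)}\big(B(x,n)\big)=\int\nu_\ell^{*n}\big(B(x-z',n)\big)\,\nu_\ell^{*k}(dz')\ge c\,e^{-\zeta r}\,\nu_\ell^{*k}\big(B(x,r)\big).\qedhere
\]
\end{proof}

\section{Proofs}\label{Sec3}

We begin with two lemmas on the small jumps, both stated under the assumptions of Theorem~\ref{Thm2}. Put $b_h=\nabla\kappa_h(0)=-\int y\,\nu_h(dy)$. Since $m(h)=o(h^{-2})$, we have $b_h=o(1/h)$.

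The support of $\sigma$ spans $\R^d$, because $\mathcal C\ne\emptyset$. On $r_0+1\le r\le r_0+2$ the radial density of $\nu$ is at least $e^{-g_u(r_0+2)}$, and $\int_{r_0+1}^{r_0+2}(1-\cos rs)\,dr\ge c(s^2\wedge1)$. Using only jumps of these sizes, we find $c_1>0$ such that, for $|\lambda|\le1$, $h\ge r_0+2$ and $\xi\in\R^d$,
\begin{equation}\label{eq:nd}
\ip\xi{\nabla^2\kappa_h(\lambda)\xi}\ge c_1|\xi|^2,\qquad\int_{|z|\le h}\big(1-\cos\ip\xi z\big)e^{\ip\lambda z}\nu(dz)\ge c_1(|\xi|^2\wedge1).
\end{equation}
Set $\eta_0=c_1/8$, and choose $h_0\ge2r_0+2$ such that $m(h_0)<\infty$ and $|b_h|\le\eta_0$ for $h\ge h_0$. For $|\lambda|\le1$,
\[
\ip\lambda v-\kappa_h(\lambda)\le|\lambda||v-b_h|-c_1|\lambda|^2/2 .
\]
If $h\ge h_0$ and $v=y/t$ with $|y|\le\eta_0t$, the maximum of the left-hand side is therefore attained inside the unit ball. So $p^h_t(y)$ is well defined, and the corresponding $\lambda$ satisfies
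\begin{equation}\label{eq:lam}
|\lambda|\le\frac{2|y/t-b_h|}{c_1}\le\frac12,\qquad\ip\lambda y-t\kappa_h(\lambda)\le\frac{t\,|y/t-b_h|^2}{2c_1}.
\end{equation}

\begin{lemma}\label{L1}
Let $K\ge0$ and $h_0\le h=h(t)=o(\sqrt t)$; a constant $h$ is allowed. As $t\to\infty$, uniformly in $|y|\le\eta_0t$ and $|w|\le K$,
\[
\bP\big(W^h_t\in y+w+\D\big)\sim p^h_t(y)\int_{w+\D}e^{-\ip\lambda z}dz .
\]
\end{lemma}

\begin{lemma}\label{L2}
Let $\eta\in(0,\eta_0]$. For every sufficiently large constant $\ell$ and every $K\ge0$, there is $c>0$ such that for all large $t$, all $x\in\Gamma$ and all $|w|\le K$,
\[
\bP\big(|W^\ell_t|>\eta t/2,\ X_t\in x+w+\D\big)\le e^{-ct}\,\bP(X_t\in x+\D),
\]
and the right-hand side is positive.
\end{lemma}

\noindent\textit{\textbf{Proof of Theorem~\ref{Thm1}.}}
(1) We may assume $m(h)<\infty$. On $\mathcal D^h_t$, the jumps of $X'$ are linearly dependent. Hence
\[
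\bP(\mathcal D^h_t,\ X_t\in A)\le e^{-t\mu(\R^d)}\sum_{k\ge2}\frac{t^k}{k!}\int_{D_k}\bP(X''_t+y_1+\dots+y_k\in A)\,\mu^{\otimes k}(dy).
\]
Insert \eqref{eq:dep} and note that
\[
\frac{t^k}{k!}\,k\binom{k-1}j=t\cdot\frac{t^j}{j!}\cdot\frac{t^{k-1-j}}{(k-1-j)!}.
\]
Summing over $k$ with the help of \eqref{eq:poi}, we get
\[
\bP(\mathcal D^h_t,\ X_t\in A)\le3c_0^{d+1}\,t\,m(h)\sum_{j=0}^d\frac{t^j}{j!}\int\bP(X_t+y\in A)\,\mu_0^{*j}(dy).
\]
If $r_0=0$, then $\mu_0=0$ and this is \eqref{eq:main}. In general, $\mu_0^{*j}$ is carried by $B(0,dr_0)$ and $t\mu_0(\R^d)\le3c_0t\,m(h)$, which gives the first assertion.

(2) Write $m^*=m^*(h)$. We may assume $m^*\le1/2$, since otherwise the claim holds with $C=2$. Construct $\mu$ from the step distribution $\nu$ as in Section~\ref{Sec2}, and put $\nu'=\nu-\mu$. Let $\varpi$ be the restriction of $\nu_0$ to the shell $\{r_0<|y|\le r_0+1\}$. By \eqref{eq:tan}, for $r_0<r\le r_0+1$,
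\begin{equation}\label{eq:shell}
e^{-\tilde g_u(r)}\le m_u(h)\le m^*e^{-g_u(r)} .
\end{equation}
So on the shell we have $\mu\le c_0m^*\varpi$ and $\nu'\ge\nu/2\ge\varpi/2$.

We claim that the image of $\mathbf 1_{D_k}\mu^{\otimes k}$ under summation is at most $Ckm^*\,\nu'*\mu^{*(k-1)}$. For tuples having a member in the shell, this follows from the two bounds just obtained. For the other tuples, repeat the proof of Proposition~\ref{P2} with $\rho\in(r_0,r_0+1)$ in place of $0$. By \eqref{eq:tan} and \eqref{eq:shell}, $M_i\le3m^*e^{-g_{u_i}(\rho)}$. The $i$-th vector is now replaced by $\rho u_i$, and all other radii remain above $r_0$. Averaging over $\rho$ gives the bound $3c_0^{d+1}km^*\,\varpi*\mu^{*(k-1)}$, and the claim follows.

Expand the law of the steps according to $\nu=\mu+\nu'$. All big steps come from $\mu$. Since $k\binom nk\le n\binom n{k-1}$,
\[
\bP(\mathcal D^h_n,\ S_n\in A)\le Cnm^*\sum_{k=2}^n\binom n{k-1}\mu^{*(k-1)}*(\nu')^{*(n-k+1)}(A)\le Cnm^*\,\bP(S_n\in A).
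\]
This completes the proof.\qed

\medskip
\noindent\textit{\textbf{Proof of Theorem~\ref{Thm2}.}}
Write $P(x)=\bP(X_t\in x+\D)$ and fix $\eta\in(0,\eta_0]$. All estimates below are uniform in $x\in\Gamma$ and in $w$ in a bounded set. Note that $h(t)\to\infty$, because $m$ is positive and non-increasing.

\textbf{Step 1.} We show that
\begin{equation}\label{eq:shift}
P(x+w)\le CP(x).
\end{equation}
Take $\ell$ as in Lemma~\ref{L2}. If $|W^\ell_t|\le\eta t/2$ and $X_t\in x+w+\D$, then $|x-Z^\ell_t|\le\eta t$ for large $t$. For $|x-z|\le\eta t$, Lemma~\ref{L1} with the constant level $\ell$ gives
\[
\bP(W^\ell_t\in x-z+w+\D)\le C\,\bP(W^\ell_t\in x-z+\D).
\]
Integrating with respect to the law of $Z^\ell_t$ and adding the bound of Lemma~\ref{L2} yields \eqref{eq:shift}.

\textbf{Step 2.} We next remove the atypical configurations of jumps. By Proposition~\ref{P3} and \eqref{eq:shift},
\begin{equation}\label{eq:few}
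\bP\big(N^h_t>d,\ X_t\in x+w+\D\big)=o(P(x)).
\end{equation}
Combining the same two results with Markov's inequality, we find a constant $C_2=C_2(d,c_0)$ such that, for all $r\ge h_0$,
\[
\bP\big(N^r_t>d+C_2(t\,m(r)+\log t),\ X_t\in x+w+\D\big)\le Ct^{-1}P(x).
\]
Apply this to the $O(\log t)$ levels $r=2^j\ell\le h$, $j\ge0$. Outside the exceptional events,
\[
|W^h_t-W^\ell_t|\le\sum_r2r\big(d+C_2(t\,m(r)+\log t)\big)\le2C_2t\sum_{j\ge0}2^j\ell\,m(2^j\ell)+Ch\log t .
\]
The series is $O(1/\ell)$ and $h\log t=o(t)$. If $\ell$ is large enough, the right-hand side is therefore at most $\eta t/4$ for large $t$.

By Lemma~\ref{L2}, we may then assume $|W^h_t|\le3\eta t/4$, at the price of an error $o(P(x))$. This forces $|x-Z^h_t|\le\eta t$. Together with \eqref{eq:few}, we obtain
\begin{equation}\label{eq:G}
P(x+w)=G_\eta(x,w)+o(P(x)),
\end{equation}
where
\begin{align*}
G_\eta(x,w)&=\bP\big(N^h_t\le d,\ |x-Z^h_t|\le\eta t,\ X_t\in x+w+\D\big)\\
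&=e^{-t\nu_h(\R^d)}\sum_{k=0}^d\frac{t^k}{k!}\int_{|x-z|\le\eta t}\bP\big(W^h_t\in x-z+w+\D\big)\,\nu_h^{*k}(dz).
\end{align*}

\textbf{Step 3.} We have $t\nu_h(\R^d)\to0$. By Lemma~\ref{L1} and \eqref{eq:lam},
\[
G_\eta(x,w)=\delta^dF^\eta_t(x)\,e^{O(\eta)+o(1)},
\]
where the constant in $O(\eta)$ does not depend on $\eta$. In particular, \eqref{eq:G} with $w=0$ shows that $F^\eta_t(x)$ and $P(x)$ are comparable. For $0<\eta'<\eta$, Lemma~\ref{L1} and \eqref{eq:G} give
\[
0\le F^\eta_t(x)-F^{\eta'}_t(x)\le C\big(G_\eta(x,0)-G_{\eta'}(x,0)\big)=o(P(x)).
\]
Using \eqref{eq:G} with $\eta'$, we conclude that $P(x+w)=\delta^dF^\eta_t(x)\,e^{O(\eta')+o(1)}$. Since $\eta'$ is arbitrary, the theorem follows.\qed

\medskip
\noindent\textit{\textbf{Proof of Theorem~\ref{Thm3}.}}
Put $\Phi=\sum_{k=1}^d\frac{s^k}{k!}f_h^{*k}(x)$ and $W=W^h_s$. Since $s\le h^\alpha/\theta$, we have $s\,m(h)\to0$ and $s\nu_h(\R^d)\to0$ uniformly. By Proposition~\ref{P3}, it is enough to prove that, for every $K$ and uniformly in $|y|\le Kh$,
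\begin{equation}\label{eq:goal}
\sum_{k=0}^d\frac{s^k}{k!}\,\bE\big[\nu_h^{*k}(x-y-W+\D)\big]\sim\delta^d\Phi .
\end{equation}

\textbf{Step 1.} Let $a=1/(16d)$. We claim that, for $1\le k\le d$ and uniformly in $|w|\le a|x|$,
\begin{equation}\label{eq:flat}
\big|f_h^{*k}(x-w)-f_h^{*k}(x)\big|\le o(1)\,e^{|w|/h}f_h^{*k}(x).
\end{equation}
Choose a function $\chi:\R^d\to[0,1]$ with Lipschitz constant $C/|x|$ that vanishes on $\{|z|\le4a|x|\}$ and equals $1$ on $\{|z|\ge8a|x|\}$. Put
\[
\omega(z_1,\dots,z_k)=\frac{\chi(z_1)}{1\vee\sum_i\chi(z_i)} .
\]
If $|\sum_iz_i|\ge|x|/2$, then $\sum_i\chi(z_i)\ge1$. By symmetry, with $z_1=x-z_2-\dots-z_k$,
\[
f_h^{*k}(x-w)=k\int\omega(z_1-w,z_2,\dots,z_k)\,f_h(z_1-w)\prod_{i=2}^kf_h(z_i)\,dz_i .
\]
The integrand vanishes unless $|z_1|\ge2a|x|$. For such $z_1$, divide the segment from $z_1$ to $z_1-w$ into pieces of length at most $(a|x|)^{1/\alpha}$. Then \eqref{eq:ins} gives
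\[
f_h(z_1-w)=f_h(z_1)\exp\{o(1)(1+|w|/h)\}.
\]
The shift changes $\omega$ by at most $C|w|/|x|=o(1)|w|/h$. Subtracting the formula for $w=0$ proves \eqref{eq:flat}.

\textbf{Step 2.} The moment assumption and the centering imply $\kappa_h(\lambda)\le Ch^{-\alpha}$ for $|\lambda|\le d/h$. Hence each coordinate $W_i$ of $W$ satisfies $\bE[\cosh(dW_i/h)-1]\le Cs/|x|$. It follows that
\[
\bE\big[e^{|W|/h}\big]\le C\quad\text{and}\quad\bP\big(|W|>a|x|/2\big)\le C\frac s{|x|}\,e^{-c|x|/h}.
\]
On $\{|W|\le a|x|/2\}$ the term $k=0$ in \eqref{eq:goal} vanishes, and by \eqref{eq:flat} the other terms contribute $(1+o(1))\delta^d\Phi$.

The complementary event contributes at most $Cse^{-c|x|/h}$. Applying \eqref{eq:ins} along a path of $O(|x|^{1-1/\alpha})$ steps from a fixed point to $x$, we get $f(x)\ge e^{-o(|x|/h)}$. Since $\Phi\ge sf(x)$, this contribution is $o(\Phi)$, and \eqref{eq:goal} follows.\qed

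\medskip
\noindent\textit{\textbf{Proof of Corollary~\ref{Cor}.}}
Let $\sigma$ be the surface measure and $g_u(r)=r^\beta g(u)-(d-1)\log r$. These functions are concave and increasing beyond a common $r_0$, and $m$ decays faster than every power. As $\beta<1/2$, \eqref{eq:ins} holds with $\alpha=2$. So Theorem~\ref{Thm3} applies with $h=\sqrt R$, and it remains to evaluate $\frac{s^j}{j!}f_h^{*j}(Rv)$ for $1\le j\le d$.

Put $g(0)=0$ and rescale the jumps by $R$. On $j$-tuples with sum $v$, the function $\sum_ig(y_i)$ is continuous and coercive. It takes the value $J$ only at the permutations of $(z_1,\dots,z_k,0,\dots,0)$. Outside fixed neighborhoods of these points, the contribution is $O(e^{-(J+c)R^\beta})$. In particular, the terms $j<k$ are negligible.

The vectors $z_i$ are distinct, since $g(2z)<2g(z)$. For $j=k$ there are thus $k!$ minimum points, and Laplace's method gives the stated expression.

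For $j>k$ it remains to consider tuples with $j-k$ additional jumps $y$ satisfying $h<|y|\le\rho R$, where $\rho$ is small. Adding such a jump to the jump near $Rz_1$ changes the cost of the latter by at most $CR^{\beta-1}|y|\le g(y)/2$. Compared with the term $j=k$, each additional jump therefore gives a factor at most $Cs\int_{|y|>h}e^{-g(y)/2}dy$, which tends to $0$.\qed

\subsection{Proof of Lemma~\ref{L1}}

It suffices to argue along a sequence of parameters with $t\to\infty$ on which $\lambda$ and $w$ converge. Write $W=W^h_t$ and $d\bP_\lambda=e^{\ip\lambda W-t\kappa_h(\lambda)}d\bP$. Then
\begin{equation}\label{eq:ess}
\bP(W\in y+w+\D)=e^{t\kappa_h(\lambda)-\ip\lambda y}\,\bE_\lambda\big[e^{-\ip\lambda{W-y}};\,W-y\in w+\D\big].
\end{equation}
Under $\bP_\lambda$, the vector $W$ is infinitely divisible with mean $y$ and covariance $V=t\nabla^2\kappa_h(\lambda)\ge c_1tI$. Its L\'evy measure is $te^{\ip\lambda z}\mathbf 1_{\{|z|\le h\}}\nu(dz)$. Let $\phi$ be the characteristic function of $W-y$ under $\bP_\lambda$. Taylor's formula gives
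\begin{equation}\label{eq:clt}
\phi(V^{-1/2}\xi)=\exp\big\{-|\xi|^2/2+O(|\xi|^3h/\sqrt t)\big\}.
\end{equation}
The function
\[
\Psi(\xi)=-\log|\phi(\xi)|=\frac t2\ip\xi{\Sigma\xi}+t\int_{|z|\le h}\big(1-\cos\ip\xi z\big)e^{\ip\lambda z}\nu(dz)
\]
has three properties:
\begin{enumerate}
\item[(a)] $\Psi(\xi)\ge c\ip\xi{V\xi}$ for $|\xi|\le1/h$;
\item[(b)] $\Psi(\xi)\ge c_1t(|\xi|^2\wedge1)$ for all $\xi$, by \eqref{eq:nd};
\item[(c)] $\Psi$ is even and $\sqrt\Psi$ is subadditive.
\end{enumerate}

The determinant of $V$ may be very large, so (b) alone does not control the high frequencies. We use (c) in the manner familiar from estimates of concentration functions \cite{Hal}. Tile $\R^d$ by closed cubes of diameter $1/h$. If $\xi_0$ minimizes $\Psi$ on such a cube $T$, then $\Psi(\xi-\xi_0)\le4\Psi(\xi)$ on $T$. By (a),
\[
\int_Te^{-\Psi(\xi)/2}d\xi\le\int_{|\xi|\le1/h}e^{-\Psi(\xi)/8}d\xi\le\frac C{\sqrt{\det V}} .
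\]
We bound the other factor $e^{-\Psi/2}$ by (b) and sum over the cubes. For every fixed $L$, this gives
\[
\sqrt{\det V}\int_{1/h<|\xi|\le L}|\phi(\xi)|\,d\xi\le C\sum_{j\ge1}j^{d-1}e^{-cj^2t/h^2}+C(1+Lh)^de^{-ct}\to0 .
\]

On $\{|\xi|\le1/h\}$ we substitute $\xi=V^{-1/2}\xi'$ and use \eqref{eq:clt}, (a) and dominated convergence. Fourier inversion now shows that
\begin{equation}\label{eq:vague}
(2\pi)^{d/2}\sqrt{\det V}\ \bE_\lambda[\varphi(W-y)]\to\int\varphi(z)\,dz
\end{equation}
for every continuous integrable $\varphi$ whose Fourier transform has compact support.

This class contains a strictly positive function $\varphi_0$ and all the functions $\varphi_0(z)e^{i\ip\xi z}$. By L\'evy's continuity theorem, \eqref{eq:vague} implies that the measures $(2\pi)^{d/2}\sqrt{\det V}\,\bP_\lambda(W-y\in\cdot)$ converge vaguely to Lebesgue measure. Inserting this into \eqref{eq:ess} proves the lemma.\qed

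\subsection{Proof of Lemma~\ref{L2}}

Let $\ell\ge h_0$ be large and $\zeta=\ell^{-2}\le\eta/2$. In this proof, $C_3,C_4$ and $c_2$ do not depend on $\ell$, while $c$ and $C$ may. Put $x'=x+\zeta t\,x/|x|$, where $x/|x|$ is any unit vector of $\Gamma$ if $x=0$. Then $x'\in\Gamma$ and $|x'|\ge\zeta t$. With $n$ as in Proposition~\ref{P4}, set
\[
U=\sum_{j=0}^{d+n}\nu_\ell^{*j}\big(B(x',n)\big),
\]
which is positive for large $t$ by \eqref{eq:reach}. We combine three estimates.

$\bullet$ We first bound the tail of $W^\ell_t$. Since $X_1$ is integrable, $\|\Sigma\|+\int_{|z|\le\ell}|z|^2\nu(dz)=O(\ell)$. Hence, for $|\lambda|=a/\ell$ with $0<a\le1$,
\[
\kappa_\ell(\lambda)\le|\lambda|\,(|b_\ell|+C_3a).
\]
Choose $a$ small and $\ell$ large so that $|b_\ell|+C_3a\le\eta/(4\sqrt d)$. Chernoff's inequality for each coordinate gives, with $c_2=a/(2\sqrt d)$,
\begin{equation}\label{eq:a}
\bP\big(|W^\ell_t|>r\big)\le2d\,e^{-c_2r/\ell},\qquad r\ge\eta t/2 .
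\end{equation}

$\bullet$ Next we bound the law of $Z^\ell_t$. Construct $\tilde\nu$ at the level $\ell$. Since $\nu_\ell\le\tilde\nu$, \eqref{eq:car} shows that for $t\ge1$ this law is at most
\[
\sum_{k\ge0}\frac{t^k}{k!}\tilde\nu^{*k}\le t^de^{C_1tm(\ell)}\sum_{k=0}^d\tilde\nu^{*k}.
\]
The measure $\tilde\nu-\nu_\ell$ is finite and carried by $B(0,\ell)$. By Proposition~\ref{P4}, for large $t$ and $r\ge\eta t/2$,
\begin{equation}\label{eq:b}
\bP\big(Z^\ell_t\in B(x',3r)\big)\le Ct^de^{C_1tm(\ell)}\sum_{k=0}^d\nu_\ell^{*k}\big(B(x',3r+d\ell)\big)\le Ct^de^{C_1tm(\ell)+3\zeta r}\,U .
\end{equation}

$\bullet$ Finally we bound $\bP(X_t\in x+\D)$ from below. We have $\bP(Z^\ell_t\in B(x',n))\ge c\,e^{-c_0tm(\ell)}U$ for $t\ge1$. If $z\in B(x',n)$ and $t$ is large, then $|x-z|\le2\zeta t\le\eta_0t$. Lemma~\ref{L1} and \eqref{eq:lam} therefore give
\begin{equation}\label{eq:c}
\bP(X_t\in x+\D)\ge c\,t^{-d/2}\exp\Big\{-c_0t\,m(\ell)-\frac{t(2\zeta+|b_\ell|)^2}{2c_1}\Big\}\,U>0 .
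\end{equation}

Let $r\in\eta t/2+\{0,1,2,\dots\}$. If $r<|W^\ell_t|\le r+1$ and $X_t\in x+w+\D$, then $Z^\ell_t\in B(x',3r)$ for large $t$. Recall that $m(\ell)+(2\zeta+|b_\ell|)^2=O(\ell^{-2})$. By independence and \eqref{eq:a}--\eqref{eq:c},
\[
\frac{\bP\big(|W^\ell_t|>\eta t/2,\ X_t\in x+w+\D\big)}{\bP(X_t\in x+\D)}\le Ct^{2d}e^{C_4t/\ell^2}\sum_r\exp\Big\{-\Big(\frac{c_2}\ell-\frac3{\ell^2}\Big)r\Big\}.
\]
For large $\ell$ the sum is at most $Ce^{-c_2\eta t/(4\ell)}$, and $c_2\eta/(4\ell)>C_4/\ell^2$. The right-hand side then decays exponentially in $t$, which completes the proof.\qed

\end{document}
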